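# A short proof of the De Negri–Sbarra theorem on Gröbner bases of cogenerated Pfaffian ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Negri and Sbarra determined when the natural generators of a one-cogenerated Pfaffian ideal form a Gröbner basis for an anti-diagonal term order. We give a short, self-contained proof of their theorem over an arbitrary field, using neither the straightening law nor tableaux. Sufficiency follows from one substitution and the rearrangement inequality. Necessity follows from one row expansion of a Pfaffian.

## 1. Introduction

Let $K$ be a field and $R=K[x_{ij}:1\le i<j\le n]$. Let $X=(x_{ij})$ be the generic skew-symmetric matrix, with $x_{ji}=-x_{ij}$ and $x_{ii}=0$. Throughout, $B=\{b_1<\dots<b_{2s}\}$ denotes a nonempty subset of $\{1,\dots,n\}$ of even size. We write $[B]$ for the Pfaffian of the principal submatrix $X_B$.

A term order is *anti-diagonal* if the leading monomial of every $[B]$ is
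$$\operatorname{ad}(B)=x_{b_1b_{2s}}\,x_{b_2b_{2s-1}}\cdots x_{b_sb_{s+1}}.$$
An example is the lexicographic order with $x_{1n}>\dots>x_{12}>x_{2n}>\dots>x_{23}>\cdots$.

Fix $A=\{a_1<\dots<a_{2t}\}\subseteq\{1,\dots,n\}$ with $t\ge1$. Write $B\ge A$ if $s\le t$ and $b_i\ge a_i$ for all $i\le 2s$. The ideal *cogenerated* by $[A]$ is the ideal $I$ generated by
$$G=\{[B] : B\not\ge A\}.$$

**Theorem** (De Negri–Sbarra [3, Theorem 2.2]). *Fix any anti-diagonal term order. Then $G$ is a Gröbner basis of $I$ if and only if*
$$a_i=a_{i-1}+1\qquad\text{for } i=3,\dots,2t-1. \tag{$*$}$$

### Previous proofs

To my knowledge, the proof in [3] is the only one of the full statement in the literature. Its sufficiency part uses the Pfaffian straightening law of De Concini and Procesi [2], the Knuth–Robinson–Schensted correspondence [6], Burge's variant of that correspondence [1], and the relation between tableau length and increasing subsequences. It then follows entries of a tableau through the deletion algorithm. Its necessity part uses two constructions, according to the parity of the position of the first gap.

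Several related results are known.

- For $A=\{1,\dots,2t\}$, the ideal is generated by all Pfaffians of one size. This case is due to Kurano [7] and to Herzog and Trung [5]. Sturmfels and Sullivant [12, Example 4.13], building on Simis and Ulrich [11], gave a short proof of it using secant ideals and Dilworth's theorem.
- Gorla, Migliore and Nagel [4] treat ladder Pfaffian ideals by liaison theory. Their result includes the case $A=\{1,\dots,2t-1,b\}$, but not all $A$ satisfying $(*)$.
- Marberg and Pawlowski [8] (see also [9]) give a reverse lexicographic Gröbner basis for the larger class of ideals of skew-symmetric matrix Schubert varieties. It consists of Pfaffians of auxiliary block matrices, and the proof uses transition recurrences and induction on Bruhat order.

### What is new

The contribution of this note is a proof of the whole theorem that assumes only three textbook facts: the division algorithm, the identity $\operatorname{Pf}^2=\det$, and the row expansion of a Pfaffian.

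Lemma 2 uses an idea of Sturmfels and Sullivant [12]: split a monomial into layers, one for each summand of a low-rank matrix. The layers are those in Mirsky's theorem [10]. We carry out the idea by reading off a single coefficient, so no theory of secant ideals is needed. The two new steps are:

1. a substitution that merges all indices below $a_2$ into one, which reduces every case of $(*)$ to Lemma 2;
2. a single construction proving necessity for every gap and every anti-diagonal order.

## 2. Two lemmas

Call a finite multiset of ordered pairs of integers *sorted* if it has no two members $(p,q)$, $(p',q')$ with $p<p'$ and $q>q'$. Its *cost* is the integer $\sum(p-q)^2$, summed over its members.

**Lemma 1** (rearrangement inequality). *Prescribe the multiset of first coordinates and the multiset of second coordinates, both of the same finite size. Exactly one multiset of pairs with these coordinates is sorted, and it is the unique one of least cost.*

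*Proof.* List a multiset of pairs lexicographically. It is sorted exactly when both coordinates weakly increase along the list, which gives existence and uniqueness. If it is not sorted, take members with $p<p'$ and $q>q'$, and exchange $q$ with $q'$. This lowers the cost by $2(p'-p)(q-q')>0$. ∎

We identify a monomial of $R$ with a multiset of *arcs* $(i,j)$, $i<j$, one for each factor $x_{ij}$. An arc $(i,j)$ *encloses* $(i',j')$ if $i<i'<j'<j$. Thus a multiset of arcs is sorted exactly when none of its arcs encloses another.

A *nest* is a sequence of arcs, each enclosing the next. The nests in a monomial are precisely its divisors of the form $\operatorname{ad}(B)$. Call a monomial *shallow* if all its nests have at most $t$ arcs, and each nest with exactly $t$ arcs has largest endpoint at least $a_{2t}$.

For $1\le k\le t$ and $1\le i\le n$, let $u_{ki}$ and $v_{ki}$ be independent indeterminates, except that
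$$v_{ti}=0\quad\text{for } i<a_{2t}.$$
For all $i,j$, put
$$w_{ij}=\sum_{k=1}^t\,(u_{ki}v_{kj}-u_{kj}v_{ki}).$$
Let $\psi:R\to K[u,v]$ be the $K$-algebra homomorphism with $\psi(x_{ij})=w_{ij}$.

**Lemma 2.** *The polynomials $\psi(m)$, for $m$ shallow, are linearly independent over $K$.*

*Proof.* Let $f$ be a nonzero linear combination of shallow monomials, and let $m$ be a monomial of largest cost occurring in $f$. We show that $\psi(f)\neq0$.

The *height* of an arc of $m$ is the greatest length of a nest in $m$ having that arc outermost. It lies between $1$ and $t$. Let $M_k$ be the multiset of arcs of height $k$. Each $M_k$ is sorted, because an arc has greater height than any arc it encloses. Put
$$\mu=\prod_{k=1}^t\ \prod_{(i,j)\in M_k}u_{ki}v_{kj}.$$
Since $m$ is shallow, every $(i,j)\in M_t$ has $j\ge a_{2t}$. Hence $\mu$ is a nonzero monomial.

Let $m'$ be any monomial occurring in $f$. A term in the expansion of $\psi(m')$ is obtained by choosing, for each factor $x_{ij}$ of $m'$, a colour $k\in\{1,\dots,t\}$ and an orientation $(p,q)\in\{(i,j),(j,i)\}$. That factor then contributes $u_{kp}v_{kq}$, with a minus sign if $p>q$.

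Suppose a choice produces $\pm\mu$, and let $N_k$ be the multiset of its pairs $(p,q)$ of colour $k$. Comparing exponents shows that $N_k$ has the same first coordinates and the same second coordinates as $M_k$. Cost does not depend on orientation, so Lemma 1 and the choice of $m$ give
$$\operatorname{cost}(m')=\sum_k\operatorname{cost}(N_k)\ \ge\ \sum_k\operatorname{cost}(M_k)=\operatorname{cost}(m)\ \ge\ \operatorname{cost}(m').$$
Equality holds throughout, so Lemma 1 gives $N_k=M_k$ for every $k$. Therefore no arc was reversed, $m'=m$, and every factor was coloured by its height.

This single choice does produce $+\mu$. The coefficient of $\mu$ in $\psi(f)$ thus equals the coefficient of $m$ in $f$, which is nonzero. ∎

## 3. Sufficiency

Assume $(*)$. Put
$$\bar i=\max(i,\,a_2-1).$$
Let $z_1,\dots,z_n$ be new indeterminates, except that $z_i=0$ for $i<a_1$. Define a skew-symmetric matrix $Y=(y_{ij})$ and a $K$-algebra homomorphism $\varphi:R\to K[z,u,v]$ by
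$$\varphi(x_{ij})=y_{ij}=z_iz_j\,w_{\bar i\,\bar j}.$$

### Step 1: $\varphi(I)=0$

Let $B\not\ge A$. Since $\varphi([B])^2=\det Y_B$, it suffices to show that $Y_B$ is singular over the fraction field of $K[z,u,v]$.

By $(*)$, the inequality $b_2\ge a_2$ implies $b_i\ge b_2+i-2\ge a_i$ for $2\le i\le\min(2s,2t-1)$. Hence one of the following holds.

- **$b_1<a_1$.** Row $b_1$ of $Y$ is zero.
- **$b_2<a_2$.** Then $\overline{b_1}=\overline{b_2}$, so rows $b_1$ and $b_2$ of $Y$ are multiples of the same vector.
- **$s>t$.** The matrix $Y$ is a sum of $t$ matrices of rank at most $2$, one for each $k$. So $\operatorname{rank}Y_B\le 2t<2s$.
- **$s=t$ and $b_{2t}<a_{2t}$.** Then $\bar j<a_{2t}$ for all $j\in B$, so the summand $k=t$ vanishes on $B$. So $\operatorname{rank}Y_B\le 2t-2<2s$.

In each case $Y_B$ is singular.

### Step 2: reduced monomials have independent images

Call a monomial $m$ *reduced* if $\operatorname{ad}(B)\mid m$ implies $B\ge A$. Equivalently, no leading monomial of an element of $G$ divides $m$.

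Let $m$ be reduced. Each of its arcs $(i,j)$ satisfies $\{i,j\}\ge A$, that is, $i\ge a_1$ and $j\ge a_2$. In particular $z_iz_j\ne0$ and $\bar i<j=\bar j$. Therefore
$$\varphi(m)=z(m)\,\psi(\bar m),\qquad\text{where}\quad z(m)=\prod_{(i,j)\in m}z_iz_j\ne0,\qquad \bar m=\prod_{(i,j)\in m}x_{\bar i\,j}.$$

**(a) The monomial $\bar m$ is shallow.** Given a nest in $\bar m$, choose a preimage in $m$ of each of its arcs. The map $i\mapsto\bar i$ is weakly increasing, so these preimages form a nest $\operatorname{ad}(B)$ with the same right endpoints. As $m$ is reduced, $B\ge A$. Thus $s\le t$, and $b_{2t}\ge a_{2t}$ if $s=t$.

**(b) The pair $(z(m),\bar m)$ determines the reduced monomial $m$.** The monomials $m$ and $\bar m$ have the same arcs with left endpoint at least $a_2$. Let $L$ be the multiset of the other arcs of $m$.

- The right endpoints of $L$ are those of the arcs of $\bar m$ starting at $a_2-1$.
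- The left endpoints of $L$ are recorded by the factors $z_i$ of $z(m)$ with $i<a_2$, since all right endpoints are at least $a_2$.
- $L$ is sorted, since two nested arcs in $L$ would give a divisor $\operatorname{ad}(B)$ of $m$ with $b_2<a_2$.

By Lemma 1, these facts determine $L$.

Now take a linear relation among the $\varphi(m)$ with $m$ reduced, and group its terms according to the monomial $z(m)$. Each group sums to zero separately. By (a) and (b), the monomials $\bar m$ within a group are shallow and distinct. By Lemma 2, all coefficients vanish.

### Step 3: conclusion

Divide any $f\in I$ by $G$. The remainder is a linear combination of reduced monomials. It lies in $I$, so $\varphi$ sends it to zero by Step 1. By Step 2, the remainder is zero. Hence $G$ is a Gröbner basis of $I$. ∎

## 4. Necessity

Suppose $(*)$ fails, so that $a_r>a_{r-1}+1$ for some $r$ with $2<r<2t$. Put
$$S=A\cup\{a_r-1\}=\{e_1<\dots<e_{2t+1}\},\qquad T=\{e_1,\dots,e_r\}.$$
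Then $a_i=e_i$ for $i<r$, and $a_i=e_{i+1}$ for $i\ge r$.

If $B\subseteq S$, then $s\le t$ and $b_i\ge e_i$ for all $i\le 2s$. So $b_i<a_i$ holds exactly when $i\ge r$ and $b_i=e_i$. The equality $b_i=e_i$ says that $B$ contains $e_1,\dots,e_i$. Consequently,
$$\text{for } B\subseteq S:\qquad B\not\ge A\iff T\subseteq B. \tag{1}$$

From now on only indices in $S$ occur, and we write $j$ for $e_j$. The Pfaffian with index list $(1,1,2,\dots,2t+1)$ is zero, because its matrix has two equal rows. Expanding it along the first row gives
$$\sum_{j=2}^{2t+1}(-1)^j\,x_{1j}\,[S\setminus\{j\}]=0.$$
By (1), the terms with $j>r$ lie in $I$. Hence
$$f=\sum_{j=2}^{r}(-1)^j\,x_{1j}\,[S\setminus\{j\}]\ \in\ I.$$

The summand indexed by $j$ has leading monomial
$$m_j=x_{1j}\operatorname{ad}(S\setminus\{j\}).$$
These monomials are distinct, since the arcs of $m_j$ with endpoint $1$ are $(1,j)$ and $(1,2t+1)$. The largest of them therefore cannot cancel. So $f\neq0$, and its leading monomial is $m_j$ for some $j$ with $2\le j\le r$.

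Suppose $G$ is a Gröbner basis. Then $\operatorname{ad}(B)\mid m_j$ for some $B\not\ge A$. Necessarily $B\subseteq S$, so (1) gives $T\subseteq B$. In particular $1,j\in B$. The only arc of $m_j$ with endpoint $j$ is $(1,j)$, so this arc belongs to $\operatorname{ad}(B)$. Since $\operatorname{ad}(B)$ joins $1=\min B$ to $\max B$, we get $\max B=j\le r$. This forces $j=r$ and $B=T$.

But $2<r<2t$, so the only arc of $m_r$ with endpoint $2$ is $(2,2t)$. As $2\in T$ and $2t\notin T$, the monomial $\operatorname{ad}(T)$ does not divide $m_r$. This contradiction shows that $G$ is not a Gröbner basis, and completes the proof of the Theorem. ∎

## 5. Remarks

**Primality.** Step 3 applies equally to any $f\in\ker\varphi$. Under $(*)$ we therefore have $I=\ker\varphi$, which recovers the known fact that $I$ is prime in these cases.

**Why the indices are merged.** The more obvious substitution is $X\mapsto\sum_k u_k\wedge v_k$, where $u_k$ is supported on indices $\ge a_{2k-1}$ and $v_k$ on indices $\ge a_{2k}$. The layer argument does not apply to it. For $A=\{1,3,4,6\}$, the monomial $m=x_{13}x_{26}x_{45}$ is reduced and needs two layers, but $u_2\wedge v_2$ vanishes at all three of its arcs. After merging, $\bar m=x_{23}x_{26}x_{45}$ has the layers $\{(2,3),(4,5)\}$ and $\{(2,6)\}$, and Lemma 2 applies.

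**The smallest obstruction.** For $A=\{1,2,4,5\}$, the polynomial of Section 4 is
$$f=x_{12}[1,3,4,5]-x_{13}[1,2,4,5]=x_{15}[1,2,3,4]-x_{14}[1,2,3,5].$$
This is the polynomial of [3, Example 2.1].
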